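\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title[Non-uniqueness for the 2D dynamics of dislocation densities]
{Non-uniqueness of entropy solutions for the 2D dynamics of dislocation densities, and the sharp dissipation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

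\begin{document}

\begin{abstract}
We show that the global entropy solutions of the 2D Groma--Balogh system are not unique. This answers a question of Cannone, El Hajj, Monneau and Ribaud. No force is applied, and the initial densities can be taken bounded away from zero and arbitrarily close to a constant in any $L^p$, $p<\infty$. With a dissipation $|D|^\alpha$, entropy solutions are unique for all data if and only if $\alpha>1$. For $\alpha<1$, and for $\alpha=1$ at large mass, uniqueness fails for data in every supercritical Lebesgue space.
\end{abstract}

\maketitle

\section{Introduction}

Plastic flow in a crystal is carried by dislocations, line defects which glide in response to stress. When the lines are straight and parallel, with Burgers vectors $\pm(1,0)$, each of them is represented by a point of the plane that moves horizontally (cf. \cite{HL}).

This paper concerns the mean field description of such points due to Groma and Balogh \cite{G,GB}, with or without dissipation:
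\begin{equation}\label{eq rho}
\partial_t\rho^\pm\pm u\,\partial_1\rho^\pm+\kappa|D|^\alpha\rho^\pm=0,\qquad u=\cR_1^2\cR_2^2(\rho^+-\rho^-).
\end{equation}
Here $\kappa\ge0$, $\alpha\in(0,2]$, $\cR_i=\partial_i/|D|$, and the scalar $u$ is the shear stress. The original model has $\kappa=0$. As in \cite{CEMR}, we assume that $\rho^\pm-Lx_1$ is defined on $\T^2=\R^2/\mathbb Z^2$ for some $L>0$. The dislocation densities $\theta^\pm=\partial_1\rho^\pm$ are non-negative and solve
\begin{equation}\label{eq theta}
\partial_t\theta^\pm\pm\partial_1(u\,\theta^\pm)+\kappa|D|^\alpha\theta^\pm=0,\qquad u=\cR_1\cR_2^2|D|^{-1}q.
\end{equation}
Throughout, $\theta=(\theta^+,\theta^-)$, $q=\theta^+-\theta^-$ and $a=\theta^++\theta^-$.

For $\kappa=0$, Cannone, El Hajj, Monneau and Ribaud \cite{CEMR} found that the entropy $\mathcal S(\theta)=\sum_\pm\int\theta^\pm\log\theta^\pm$ decreases, and they constructed global solutions of the following kind.

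\begin{definition}\label{def sol}
Let $\X_L$ be the set of pairs of non-negative functions $\theta^\pm\in L\log L(\T^2)$ with $\int_\T\theta^\pm\dd x_1=L$ for a.e. $x_2$. An \emph{entropy solution} is a map $\theta:[0,\infty)\to\X_L$, weakly continuous in $L^1$, which satisfies
\begin{equation}\label{eq ent}
\mathcal S(\theta(t))+\int_0^t\|\cR_1\cR_2q\|_{L^2}^2\dd s\le\mathcal S(\theta(0))\qquad\text{for all }t\ge0
\end{equation}
and solves \eqref{eq theta} in the sense of distributions.
\end{definition}

Whether these solutions are unique is asked in \cite[Section 1.3]{CEMR}, and the question is singled out as fundamental by El Hajj \cite{E}. Uniqueness has been proved in smaller classes. It holds in a one-dimensional reduction of the model \cite{E1,EF}. On $\R^2$ it holds locally in time for $\rho^\pm-Lx_1\in C^r\cap L^p$ with $r>1$ \cite{E}, and Wan and Chen \cite{WC} obtained a long lifespan for small data. Li, Miao and Xue \cite{LMX}, whose paper is our starting point, studied the family \eqref{eq theta} on $\R^2$. They proved local well-posedness in $H^m\cap L^p$ for $m>2$, $1<p<2$, and global well-posedness for a class of smooth non-negative data when $\kappa>0$ and $\alpha\ge1$. For related models without the glide constraint see \cite{Mai,GMPS}.

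Our main result is that the answer is negative. We call a function \emph{even} if it is invariant under $x\mapsto-x$.

\begin{theorem}\label{thm main}
There is an absolute constant $c_0>0$ with the following property. Let $L>0$ and assume one of
\[
\text{\rm(i) }\kappa=0,\ 0<\gamma<1;\qquad
\text{\rm(ii) }\kappa>0,\ 0<\alpha<\gamma<1;\qquad
\text{\rm(iii) }0<\kappa\le c_0L,\ \alpha=\gamma=1.
\]
Let $\bar\theta\in\X_L$ be smooth and even, for instance $\bar\theta=(L,L)$. For every $\delta>0$ there is $\theta_0\in\X_L$ such that:
\begin{enumerate}[(1)]
\item $\theta_0$ is smooth outside the line $\{x_2=0\}$, equals $\bar\theta$ for $|x_2|\ge\delta$, and satisfies
\[
\tfrac12\bar\theta^\pm\le\theta_0^\pm\le\bar\theta^\pm+C|x|^{-\gamma}
\]
with $C$ independent of $\delta$. If $\gamma<1$, then $\rho_0^\pm=\int_0^{x_1}\theta_0^\pm$ is of class $C^{1-\gamma}$.
\item For every $t_0>0$ there is a continuum of entropy solutions with initial datum $\theta_0$, no two of which coincide on $[0,t_0]$.
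\end{enumerate}
\end{theorem}

The second result shows that the restriction $\alpha\le1$ is necessary, and that the failure of uniqueness does not come from an overly weak notion of solution.

\begin{theorem}\label{thm uniq}
\begin{enumerate}[(1)]
\item If $\kappa>0$ and $\alpha\in(1,2]$, every $\theta_0\in\X_L$ is the initial datum of exactly one entropy solution.
\item Let $\kappa=0$ and let $\tilde\theta\in C^1([0,t_0]\times\T^2)$ be a positive solution of \eqref{eq theta} with $\tilde\theta(0)\in\X_L$. Then every entropy solution with the same initial datum equals $\tilde\theta$ on $[0,t_0]$.
\end{enumerate}
\end{theorem}

Thus \emph{entropy solutions are unique for all $L$ and all data in $\X_L$ if and only if $\kappa>0$ and $\alpha>1$.} In particular uniqueness fails at the critical exponent $\alpha=1$, for which \cite{LMX} gives global regularity from smooth data.

\begin{remark}
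In Theorem \ref{thm main}, $\theta_0\to\bar\theta$ in $L^p$ as $\delta\to0$ for every $p<2/\gamma$. The scale-invariant spaces are $\theta\in L^{2/\alpha}$ and $\rho\in C^{1-\alpha}$, so the whole supercritical range is covered. For $\kappa=0$ we may take $\rho_0^\pm\in C^r$ with any $r<1$, to be compared with the condition $r>1$ of \cite{E}. Our data are unbounded and use both species. We do not claim that the solutions stay in $L^p$, and we do not decide uniqueness for bounded data.
\end{remark}

Non-uniqueness for fluid equations is often sought through an unstable self-similar solution, following Jia and \v Sver\'ak \cite{JS} and Vishik \cite{V}. With an external force this was carried out in \cite{V,ABC}, and in \cite{CFMS,MS} for the SQG equation, to which \eqref{eq rho} is often compared. The idea of passing information from small to large scales without a force appears in \cite{P,CP} and in the recent preprint \cite{HQSZ} on the Navier--Stokes equations. A compactness criterion based on perturbed data is used in the preprint \cite{C} on the unforced 2D Euler equations. We use these two general ideas with a mechanism specific to dislocations.

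A vertical wall of dislocations is an equilibrium, whatever its mass distribution. A light negative wall placed in a gap of a heavy positive wall is unstable, and it can tip to the left or to the right. We call such a pair a \emph{cell}, and we shape the heavy wall so that it disperses much more slowly than the light one tips. The datum contains a geometric sequence of cells on the $x_2$-axis. A cell which has tipped carries a dipole moment, and its field makes the next larger cell tip in the same direction. The tipping times are summable. Hence a choice made at an arbitrarily small scale reaches a fixed scale in a fixed time.

The difficulty is that nothing is known about the regularity of a cell after it has tipped. We therefore do not linearize, and we use only moment identities and the dissipation of elastic energy. These suffice to bound the width of a wall with the sharp exponential rate, see \eqref{eq var}. The tools we borrow are the symmetrization of Delort and Schochet \cite{D,S}, the confinement iteration of Marchioro \cite{M}, and the modulated energy idea (cf. \cite{Se}). The positivity of the Fourier transform of the dislocation potential was used to study walls in \cite{MRS}.

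Section \ref{sec prel} contains auxiliary lemmas, the construction of the cells and the key induction step, Proposition \ref{prop step}. Section \ref{sec apriori} derives estimates for the individual walls, and Section \ref{sec step} deduces the proposition. Theorems \ref{thm main} and \ref{thm uniq} are proved in Sections \ref{sec main} and \ref{sec uniq}.

We write $Q_\varrho=[-\varrho,\varrho]^2$ and $\check f(x)=f(-x)$. The \emph{line mass} of $f$ is the function $x_2\mapsto\int f\dd x_1$. For a finite measure $\mu\ge0$, $|\mu|$ is its mass and $\Var_\mu(f)=\min_{c\in\R}\int(f-c)^2\dd\mu$.

\section{Preliminaries}\label{sec prel}

\subsection{Functional spaces and the regularized system}
For $g\ge0$ in a bounded subset of $L\log L(\T^2)$, Orlicz duality and Trudinger's inequality give (cf. \cite[Section 3]{CEMR})
\begin{equation}\label{eq orlicz}
\int g|v|\le C\|v\|_{\exp L},\qquad\int gv^2\le C\|v\|_{H^1}^2 .
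\end{equation}
The embedding $H^1\subset\exp L$ is compact. If $\theta\in\X_L$, then $q$ is the $x_1$-derivative of a periodic function bounded by $L$. The Calder\'on--Zygmund theorem and a comparison of symbols yield
\begin{equation}\label{eq ubound}
\|u\|_{L^s}\le CsL\quad(2\le s<\infty),\qquad\|u\|_{\exp L}\le CL,\qquad\|u\|_{H^1}\le C\|\cR_1\cR_2q\|_{L^2}.
\end{equation}
So an entropy solution has $u\theta^\pm\in L^\infty_tL^1_x$ and $au^2\in L^1_{t,x}$.

For $\kappa=0$, the functions $\rho^\pm=\rho^\pm_0\mp\int_0^tu\theta^\pm$ then solve \eqref{eq rho} in the class of \cite{CEMR}. Mollifying $\partial_t(\rho^+-\rho^-)=-au$ and using \eqref{eq orlicz}, one also finds that $\frac12\|\cR_1\cR_2(\rho^+-\rho^-)\|_{L^2}^2+\int_0^t\int au^2$ is constant. Thus the energy balance does not select among the solutions of Theorem \ref{thm main}.

Let $\mathcal J_\varepsilon$ be the convolution with a smooth, radial, compactly supported probability density at scale $\varepsilon\le1$. On $\T^2_\Lambda=\R^2/\Lambda\mathbb Z^2$ we consider
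\begin{equation}\label{eq reg}
\partial_t\theta^\pm\pm\partial_1(u\,\theta^\pm)+\kappa|D|^\alpha\theta^\pm=0,\qquad u=\mathcal J_\varepsilon^2\cR_1\cR_2^2|D|^{-1}q .
\end{equation}
The interaction kernel is now smooth. By the usual fixed point argument, non-negative $L^1$ data have a unique global non-negative solution, which depends continuously on the data. Evenness is preserved, and the line masses solve the one-dimensional equation $\partial_tM+\kappa|D|^\alpha M=0$. Moreover \eqref{eq ent} holds with $\mathcal J_\varepsilon q$ in place of $q$. For smooth positive data this is the inequality $\frac{d}{dt}\mathcal S\le-\int q\,\partial_1u$, and the general case follows by approximation.

\begin{lemma}\label{lem comp}
Let $\theta_N$ solve \eqref{eq reg} on $\T^2$ with $\varepsilon=\varepsilon_N\to0$. Assume that $\theta_N(0),\theta_0\in\X_L$, that $\theta_N(0)\to\theta_0$ in $L^1$ and that $\mathcal S(\theta_N(0))\to\mathcal S(\theta_0)$. Then a subsequence converges, weakly in $L^1$ at every time, to an entropy solution with datum $\theta_0$.
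\end{lemma}

\begin{proof}
The functions $\theta_N(t)$ are bounded in $L\log L$. By \eqref{eq orlicz} and \eqref{eq ubound}, their Fourier coefficients are equi-Lipschitz in time. So a subsequence converges weakly in $L^1$, locally uniformly in $t$, and the limit satisfies \eqref{eq ent} by lower semicontinuity. Since $u_N$ is bounded in $L^2_tH^1$, it converges in $L^2_{t,\mathrm{loc}}L^2$, and hence in $L^2_{t,\mathrm{loc}}\exp L$ by the compact embedding. Thus $(u_N-u)\theta_N^\pm\to0$ in $L^1_{\mathrm{loc}}$. Approximating $u$ in $L^2_tH^1$ by smooth functions shows that $u\theta_N^\pm\to u\theta^\pm$ in distributions.
\end{proof}

\subsection{The interaction kernel and vertical walls}
On $\R^2$ one has $u=K*q$, where
\[
K(x)=\frac1{4\pi}\frac{x_1(x_1^2-x_2^2)}{|x|^4}=-\partial_1V(x),\qquad V(x)=\frac1{4\pi}\Big(\frac{x_1^2}{|x|^2}-\log|x|\Big),
\]
and $\widehat V(\xi)=\xi_2^2/|\xi|^4$ for $\xi\ne0$. We have $|\nabla^kK|\le C_k|x|^{-1-k}$. In polar coordinates $\partial_1K=-\cos(4\vartheta)/(4\pi|x|^2)$. The kernel vanishes on the vertical axis, and for $s\in\R$, $d>0$ and $|t|\le d/2$, Taylor's formula gives
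\begin{equation}\label{eq taylor}
K(s,d+t)=-\frac{s}{4\pi d^2}+O\Big(\frac{s^2+t^2}{d^3}\Big),\qquad
\partial_2K(s,d+t)=\frac{s}{2\pi d^3}+O\Big(\frac{s^2+t^2}{d^4}\Big).
\end{equation}
On $Q_{3\Lambda/4}$, the kernel of $\T^2_\Lambda$ is $K_\Lambda(x)=K(x)+\Lambda^{-1}H(x/\Lambda)$, where $H$ is biharmonic and hence smooth. A subscript $\varepsilon$ denotes the action of $\mathcal J_\varepsilon^2$. The kernels $K_\varepsilon$ and $K_{\Lambda,\varepsilon}$ are odd and obey the same bounds $C_k|x|^{-1-k}$. Furthermore
\[
|K_\varepsilon-K|\le\frac{C\varepsilon}{|x|^2},\qquad|V_\varepsilon-V|\le C\Big(\frac\varepsilon{|x|}\Big)^{1/2},\qquad|V_\varepsilon|\le C\big(1+\big|\log|x|\big|\big),\qquad|\nabla V_\varepsilon|\le\frac C{|x|}.
\]
Put $E[\mu]=\frac12\int V*\mu\dd\mu$, and define $E_\varepsilon$ in the same way with $V_\varepsilon$. Since $\widehat V\ge0$,
\begin{equation}\label{eq pos}
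E_\varepsilon[\mu]\ge0\quad\text{for every compactly supported signed measure with }\textstyle\int\dd\mu=0.
\end{equation}

\begin{lemma}\label{lem wall}
Let $0\le M\in C_c^\infty(\R)$, $g_M=\frac14\sup|D|M$ and $\Psi=V*(\delta_0\otimes M)$. If $P_s$ is the Poisson kernel, then
\[
K*(\delta_0\otimes M)(x)=\frac{x_1}4\,(P_{|x_1|}*|D|M)(x_2),\qquad\Psi(x)\ge\Psi(0,x_2)-\tfrac12g_Mx_1^2 .
\]
\end{lemma}

\begin{proof}
We have $|D|P_s(y)=-\partial_sP_s(y)=\frac1\pi\frac{s^2-y^2}{(s^2+y^2)^2}$, which gives the identity. It follows that $\partial_1\Psi/x_1\ge-g_M$, and we integrate.
\end{proof}

The number $g_M$ is the rate at which a thin wall thickens. The next lemma provides a wall which thickens slowly but expels a negative dislocation from its gap at rate one.

\begin{lemma}\label{lem heavy}
For all large $R$ there is an even $M^+\in C_c^\infty(\R)$, supported in $\{1\le|y|\le R\}$, with
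\[
0\le M^+\le C\log R,\qquad\int\frac{M^+(y)}{y^2}\dd y=4\pi,\qquad g_{M^+}\le g_+:=\frac{C\log R}R .
\]
The odd function $W(s)=-K*(\delta_0\otimes M^+)(s,0)$ satisfies
\begin{equation}\label{eq W}
|W|\le C\log^2R,\qquad|W'|\le1,\qquad0<\frac1{W(s)}\le\frac1s+C\quad\text{for }0<s\le10 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f(y)=\log|y|-2(\log R)\log(1+y^2/R^2)$. It is negative for $|y|\le1$ and for $|y|\ge R$, and $f\ge2$ on $[10,20]$. Its harmonic extension shows that $|D|f=4R\log R/(R^2+y^2)$ for $y\ne0$. Fix a smooth convex $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta(t)=t-1$ for $t\ge2$. Put $M^+=c_R\,\beta(f)$, where the normalizing constant $c_R$ is bounded above and below. Convexity gives $|D|M^+\le c_R\beta'(f)|D|f\le C\log R/R$.

The first two bounds in \eqref{eq W} follow from $|K|\le C/|x|$ and $|\partial_1K|\le1/(4\pi|x|^2)$. Also $W'(0)=1$ and $|W''|\le C$. For $|y|<1$, evenness and convexity give $-|D|M^+(y)=\frac1\pi\int M^+(y')(y-y')^{-2}\dd y'\ge4$. By Lemma \ref{lem wall}, $W(s)\ge s(\frac2\pi\arctan\frac1s-g_+)\ge cs$ on $(0,10]$. Together with $|W(s)-s|\le Cs^2$, this gives the last bound.
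\end{proof}

\subsection{The chain of cells}
Fix $\gamma\in(0,1]$. Let $A$ be a large absolute constant, and let $\lambda$ be large depending on $A$ and $\gamma$. Both are chosen in Section \ref{sec step}. Set
\begin{equation}\label{eq param}
R=\lambda^2,\qquad h=\lambda^{-A},\qquad m=h^3,\qquad Y=h^{-4},\qquad T=\tfrac{45}4\log\tfrac1h .
\end{equation}
Let $\omega$ be a smooth even probability density supported in $[-1,1]$. Take $M^+$ from Lemma \ref{lem heavy}; its mass $m_+$ lies in $[4\pi,CR\log R]$. Put $M^-(y)=h^2\omega(y/h)$. It has mass $m$, and $g_{M^-}\le Ch$. \emph{Cell $j$} is the pair
\[
\Gamma_j^\pm(x)=\lambda^{\gamma j}\Gamma_0^\pm(\lambda^jx),\qquad\Gamma_0^\pm(x)=w^{-1}\omega(x_1/w)\,M^\pm(x_2-Y).
\]
By dominated convergence we can fix $w\in(0,\frac14)$ so small that
\begin{equation}\label{eq thin}
\big|E[\Gamma_0^\pm]-E[\delta_0\otimes M^\pm]\big|+\int x_1^2\,\Gamma_0^\pm\le h^{100}.
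\end{equation}
We say that cell $j$ is \emph{shifted by} $z\in[-5,5]$ if $\Gamma_j^-$ is translated by $(z\lambda^{-j},0)$. We keep the name $\Gamma_j^-$ for the translate, so that $\check\Gamma_j^-$ moves the opposite way.

To work \emph{in the units of cell $j$} means to replace $\theta$ by
\[
\theta^{(j)}(t,x)=\lambda^{-\gamma j}\theta(\lambda^{-\gamma j}t,\lambda^{-j}x).
\]
This turns cell $j$ into cell $0$, and $(\Lambda,\kappa,\varepsilon)$ into $(\lambda^j\Lambda,\lambda^{(\alpha-\gamma)j}\kappa,\lambda^j\varepsilon)$. The units of length, time, velocity and mass of cell $j$ are $\lambda^{-j}$, $\lambda^{-\gamma j}$, $\lambda^{-(1-\gamma)j}$ and $\lambda^{-(2-\gamma)j}$.

\begin{definition}\label{def adm}
Fix $\alpha\in(0,1]$ and $k_0\ge1$. An even non-negative solution of \eqref{eq reg} on $\T_\Lambda^2$ is \emph{$\eta$-admissible} if $\kappa,\varepsilon,\Lambda^{-\gamma/2}\le\eta$, its line masses are at most $\eta^{-k_0}$, and
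\[
\theta^\pm(0)=\sum_{j\ge j_*}(\Gamma_j^\pm+\check\Gamma_j^\pm)+b^\pm,\qquad\frac{4Y}\Lambda\le\lambda^{j_*}\le\eta,\qquad0\le b^\pm\le\Lambda^{-\gamma/2}.
\]
At most one cell is shifted, and its index is at least $1$.
\end{definition}

Fix a continuous $\varphi$ with $0\le\varphi\le1$, supported in $[4,2\lambda]\times[Y-\frac12,Y+\frac12]$ and equal to $1$ on $[\frac92,\lambda]\times[Y-2h,Y+2h]$. The fractions of the light wall of cell $j$ that have tipped to the right and to the left are measured by
\[
\Theta_j(t)=\frac1m\int\varphi(x)\,a^{(j)}(t,x)\dd x,\qquad\Theta^*_j(t)=\frac1m\int\varphi(-x_1,x_2)\,a^{(j)}(t,x)\dd x .
\]

\begin{proposition}\label{prop step}
There is $\eta_0=\eta_0(\gamma,\alpha,k_0)>0$ such that the following holds for every $\eta$-admissible solution with $\eta\le\eta_0$. If $\Theta_1(0)\ge1-h$ or $\Theta_1(T)\ge1-h$, then $\Theta_0(T)\ge1-h$ and $\Theta_0^*(T)\le2h$.
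\end{proposition}

\section{A priori estimates for the walls}\label{sec apriori}

Let $J$ be the least integer with $\lambda^{\gamma J}\ge Y^2$. Put
\[
I_0^+=\{\tfrac34\le|y-Y|\le R+1\},\qquad I_0^-=\{|y-Y|\le2h\},\qquad I_j^\pm=\lambda^{-j}I_0^\pm .
\]
These compact sets are pairwise disjoint. The next proposition says that an admissible solution behaves like a finite system of inviscid walls, each confined to its strip and driven by a force $F$ created by the others.

\begin{proposition}\label{prop red}
There are $J'\ge J$ and $\eta_0>0$ with the following property. For every $\eta$-admissible solution with $\eta\le\eta_0$, there are non-negative densities $\mu_j^\pm(t)$, $t\in[0,T]$, $|j|\le J'$, with the same mass as $\Gamma_j^\pm$ and supported in a fixed compact subset of $\R\times I_j^\pm$. Put $q_j=\mu_j^+-\mu_j^-$. For each $|j|\le J$ there is a function $e_j$ on these two compact sets such that, in the units of cell $j$, for times in $[0,\lambda^{\gamma j}T]$, and with
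\[
\mu=\mu_j^\pm,\qquad F=F_j^\pm:=-K*\mu_j^\mp\pm e_j,
\]
the following statements hold.
\begin{enumerate}[(1)]
\item $\int(1+x_1^2)|\mu(0)-\Gamma_j^\pm|\le h^{100}$, and $\int|a-\mu_j^-|\le h^{100}$ over $[-2\lambda,2\lambda]\times[Y-\frac12,Y+\frac12]$. Moreover $\big|\int\psi(x_2-Y)\dd\mu-\int\psi M^\pm\big|\le h^{100}\|\psi\|_{C^2}$ for all $\psi\in C^2(\R)$.
\item $\big|e_j-K*\big(\check q_j+\sum_{i\ne j}(q_i+\check q_i)\big)\big|\le h^{100}(1+|x_1|)$.
\item For $\phi=\phi(x_1)$ with $\|\phi\|_*:=|\phi(0)|+|\phi'(0)|+\|\phi''\|_\infty<\infty$ and $s\le t$,
\begin{equation}\label{eq vir}
\Big|\int\phi\dd\mu(t)-\int\phi\dd\mu(s)-\int_s^t\!\!\int\phi'F\dd\mu\dd t'\Big|\le\|\phi''\|_\infty|\mu|^2(t-s)+h^{100}\|\phi\|_* .
\end{equation}
\item For every $g\in[0,1]$,
\begin{equation}\label{eq var}
(g-g_{M^\pm})\Var_{\mu(t)}(x_1)\le3h^{100}+\frac12\int_0^t\Var_{\mu(s)}(F+gx_1)\dd s .
\end{equation}
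\end{enumerate}
\end{proposition}

\begin{proof}
In this proof constants may depend on all the fixed parameters, but not on $\eta$ or on the solution. Let $r=\eta^{-\tau_0}$ with a small $\tau_0>0$. We write $r^{O(1)}$ for a quantity bounded by $Cr^k$, where $k$ is absolute and in particular independent of $\tau_0$. Thus $\log\frac1\eta=r^{O(1)}$. A quantity of size $\eta^{1/4}r^{O(1)}$ is called \emph{negligible}. We fix $\tau_0$ so small that all the negligible quantities below tend to $0$ with $\eta$. Only finitely many cells are involved, so we may estimate all errors in the units of cell $0$.

\smallskip
\emph{Step 1: bounds on the mass.} Put $\mathcal A_\varrho(t)=\int_{\T^2_\Lambda}a(t,y)(\varrho+|y|)^{-2}\dd y$. Since $q$ is even and the kernel is odd,
\begin{equation}\label{eq far}
\Big|\int_{\T^2_\Lambda\setminus Q_{2\varrho}}K_{\Lambda,\varepsilon}(x-y)q(y)\dd y\Big|\le C|x|\mathcal A_\varrho\qquad(x\in Q_\varrho).
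\end{equation}
Let $1\le\varrho\le\Lambda/100$, and let $\phi\in C^2_c(Q_{5\varrho})$ satisfy $|\nabla^k\phi|\le C\varrho^{-k}$ for $k\le2$. We have
\[
\frac d{dt}\int\phi a=\int qu\,\partial_1\phi-\kappa\int a|D|^\alpha\phi .
\]
The part of $u$ generated by $Q_{10\varrho}$ contributes
\[
\frac12\iint_{Q_{10\varrho}\times Q_{10\varrho}}\big(\partial_1\phi(x)-\partial_1\phi(y)\big)K_{\Lambda,\varepsilon}(x-y)q(x)q(y)\dd x\dd y,
\]
in which the kernel is $O(\varrho^{-2})$. For the remaining part we use \eqref{eq far}. Since $||D|^\alpha\phi|\le C\varrho^2(\varrho+|x|)^{-2-\alpha}$, we obtain
\begin{equation}\label{eq basic}
\Big|\frac d{dt}\int\phi a\Big|\le C\mathcal A_\varrho\Big(\int_{\supp\phi}a+\kappa\varrho^2\Big).
\end{equation}
Let $\mathcal M(t)=\sup_{\varrho\ge\varrho_0}\varrho^{\gamma/2-2}\int_{Q_\varrho\cap Q_{\Lambda/2}}a$, with $\varrho_0\ge1$. Then $\mathcal M(0)\le C$, and $\mathcal A_\varrho\le C\mathcal M\varrho^{-\gamma/2}$ for $\varrho\ge\varrho_0$. By \eqref{eq basic}, and by conservation of mass when $\varrho>\Lambda/100$,
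\[
\mathcal M(t)\le C+C\int_0^t\big(\mathcal M+\varrho_0^{-\gamma/2}\mathcal M^2\big)\dd s,
\]
with $C$ independent of $\varrho_0$. Taking $\varrho_0$ large, we get on $[0,T]$
\begin{equation}\label{eq morrey}
\mathcal A_\varrho\le C\varrho^{-\gamma/2},\qquad\int_{Q_\varrho}a\le C\varrho^2\qquad(\varrho\ge1).
\end{equation}
The second bound also holds for the periodic extension of $a$.

Next choose $k+1$ nested, evenly spaced sets, increasing from $\mathcal B=Q_{4r}\cap\{|x_1|\ge r/2\}$ to $Q_{5r}\cap\{|x_1|\ge r/4\}$. Let $n_l$ be the supremum over $[0,T]$ of the mass of $a$ in the $l$-th set. Initially these sets meet no cell, so \eqref{eq basic} and \eqref{eq morrey} give $n_l\le C_k\eta r^2+C_kr^{-\gamma/2}n_{l+1}$ and $n_k\le Cr^2$. With $k\ge2/(\gamma\tau_0)$ we conclude that
\begin{equation}\label{eq buffer}
\sup_{[0,T]}\int_{\mathcal B}a\le C\eta r^2 .
\end{equation}

\smallskip
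\emph{Step 2: the local energy inequality.} Suppose that $f$ is supported in $Q_{4r}$ and that the line mass of $|f|$ is at most $C\eta^{-k_0}$. Then on $Q_{9r}$
\begin{equation}\label{eq pot}
|V_\varepsilon*f|\le C(\|f\|_{L^1}+\eta)\log\tfrac1\eta,\qquad[V_\varepsilon*f]_{C^{1/2}}\le C\eta^{-k_0}r .
\end{equation}
For the first bound, split the integral at $|x_2-y_2|=\eta^{k_0+2}$. For the second, use $|V_\varepsilon(x)-V_\varepsilon(x')|\le C|x-x'|^{1/2}(|x_2|^{-1/2}+|x_2'|^{-1/2})$.

Let $\chi\in C_c^\infty(Q_{4r})$ with $0\le\chi\le1$, and put
\[
\Phi=V_\varepsilon*(\chi q),\qquad E_\chi=E_\varepsilon[\chi q],\qquad G_\chi=\chi u-K_\varepsilon*(\chi q).
\]
By \eqref{eq far} and \eqref{eq morrey},
\[
G_\chi(x)=\int_{Q_{8r}}(\chi(x)-\chi(y))K_\varepsilon(x-y)q(y)\dd y+O(r\chi(x)).
\]
Hence $|G_\chi|\le\|\chi\|_{C^1}r^{O(1)}$. By \eqref{eq pot}, $E_\chi$ and $\sup_{Q_{9r}}|\Phi|$ are $r^{O(1)}$. We have $\partial_tq=-\partial_1(au)-\kappa|D|^\alpha q$ and $\partial_1\Phi=-\chi u+G_\chi$. Regarding $q$ as a periodic function on $\R^2$, we find
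\[
E_\chi'=-\int\chi^2au^2+\int au\,(\chi G_\chi+\Phi\,\partial_1\chi)-\kappa\int\chi q\,|D|^\alpha\Phi-\kappa\int_{\R^2}q\,[|D|^\alpha,\chi]\Phi .
\]
The third integral is non-negative, because $|D|^\alpha V$ has the non-negative, locally integrable symbol $\xi_2^2|\xi|^{\alpha-4}$. In the fourth,
\[
[|D|^\alpha,\chi]\Phi(x)=c_\alpha\,\mathrm{p.v.}\!\int\frac{(\chi(x)-\chi(y))\Phi(y)}{|x-y|^{2+\alpha}}\dd y .
\]
By \eqref{eq pot}, the modulus of continuity of $\Phi$ on $Q_{9r}$ is at most $r^{O(1)}\min(1,\eta^{-k_0}s^{1/2})$. Its integral against $\mathrm ds/s$ on $(0,1)$ is $r^{O(1)}$. As $\alpha\le1$, the commutator is therefore bounded by $\|\chi\|_{C^2}r^{O(1)}(1+|x|)^{-2-\alpha}$. With \eqref{eq morrey} this gives
\begin{equation}\label{eq energy}
E_\chi'\le-\int\chi^2au^2+\int au\,(\chi G_\chi+\Phi\,\partial_1\chi)+\eta\|\chi\|_{C^2}r^{O(1)}.
\end{equation}
Let $\mathcal D(s)=\int_0^T\int_{Q_{sr}}au^2$, which is finite. For $3\le s<s'\le4$, take $\chi=1$ on $Q_{sr}$ with support in $Q_{s'r}$. Then
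\[
\mathcal D(s)\le\frac{r^{O(1)}}{(s'-s)^2}\big(1+\mathcal D(s')^{1/2}\big)\le\frac12\mathcal D(s')+\frac{r^{O(1)}}{(s'-s)^4}.
\]
Iterating along $s_l=4-(9/10)^l$, we obtain
\begin{equation}\label{eq diss}
\int_0^T\!\!\int_{Q_{3r}}au^2=r^{O(1)}.
\end{equation}

\smallskip
\emph{Step 3: the walls and their forces.} Let $\zeta(x_1)$ be a cut-off at scale $r$, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$. Test \eqref{eq reg} with $\zeta(x_1)\psi(x_2)$, where $\psi\in C^2_c(-3r,3r)$. The transport term is supported in $\mathcal B\cap Q_{3r}$. So \eqref{eq buffer}, \eqref{eq diss} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq marg}
\Big|\int\zeta\psi\,\theta^\pm(t)-\sum_{j\ge j_*}\int\psi\,(\Gamma_j^\pm+\check\Gamma_j^\pm)\Big|\le\eta^{1/2}r^{O(1)}\|\psi\|_{C^2}.
\end{equation}
Fix $J'\ge J$ for the moment. Put $\Omega_j^\pm=[-r,r]\times I_j^\pm$ and
\[
\Sigma=Q_{2r}\cap\{\tfrac12Y\lambda^{-J'}\le|x_2|\le2Y\lambda^{J'}\}.
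\]
By \eqref{eq buffer} and \eqref{eq marg}, the mass of $\theta^\pm$ in $\Sigma$ outside the sets $\Omega_j^\pm$ and $-\Omega_j^\pm$ is at most $\eta^{1/2}r^{O(1)}$. We call this part of the densities \emph{stray}. By \eqref{eq diss}, the space-time integral of $|u|$ against the stray part is negligible.

Define $\mu_j^\pm$ as $a\mathbf 1_{\Omega_j^\pm}$, normalized to have the mass of $\Gamma_j^\pm$. The normalizing factor differs negligibly from $1$, and (1) follows.

Now fix one wall, with $|j|\le J$, and drop its indices. Let $\chi=\zeta(x_1)\psi(x_2)$, where $\psi=1$ on $I$ and $\supp\psi$ is a small neighbourhood of $I$ meeting no other strip. Then $\mu$, $\chi a$ and $\pm\chi q$ differ negligibly in $L^1$. Set $F=\pm G_\chi$ on $\Omega$; this defines $e_j$. For $x\in\Omega$, \eqref{eq far} gives
\[
G_\chi(x)=\int_{Q_{2r}}(1-\chi(y))K_\varepsilon(x-y)q(y)\dd y+O\big(r^{-\gamma/2}|x|+r^2/\Lambda\big).
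\]
The kernel here is bounded, since $\chi(x)=1$. Hence the stray part contributes negligibly, and the rest of $\Sigma$ gives the field of the other walls and of all the images, up to a negligible error.

By \eqref{eq buffer} and \eqref{eq marg}, the part of $Q_{2r}\setminus\Sigma$ near $y_2=0$ contributes at most $C\lambda^{-J'}$. The remaining part contributes, by evenness, at most $C|x|\int a\,y_2^{-2}\le C|x|\lambda^{-\gamma J'}$. Both bounds hold up to negligible errors, and $C$ does not depend on $J'$. We choose $J'$ large and then $\eta_0$ small, and (2) follows.

\smallskip
\emph{Step 4: moments and width.} Let $v=\pm u$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(a\mathbf 1_\Omega)$. We write $\simeq$ for equality up to an error which is negligible in $L^1(0,T)$, with the factor $\|\phi\|_*$ if a test function is present. All terms containing $\partial_1\chi$ or $\chi-\chi^2$ involve only the stray part. Hence
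\begin{equation}\label{eq mom}
\begin{split}
\frac d{dt}\int\phi\chi a&\simeq\langle\phi',v\rangle\simeq\int\phi'\,\chi q\,\chi u\\
&\simeq\langle\phi',F\rangle+\frac12\iint(\phi'(x_1)-\phi'(y_1))K_\varepsilon(x-y)(\chi q)(x)(\chi q)(y)\dd x\dd y .
\end{split}
\end{equation}
We claim that $|x_1K_\varepsilon(x)|\le1$. Write $K=\frac1{4\pi}\frac{x_1}{|x|^2}\cos2\vartheta=\frac1{8\pi|x|}(\cos\vartheta+\cos3\vartheta)$, or in complex notation $K=\frac1{8\pi}\mathrm{Re}(z^{-1}+\bar zz^{-2})$. The convolution of $z^{-1}$ with a radial probability density is at most $|z|^{-1}$ in modulus. The mean of $\bar zz^{-2}$ over the circle of centre $z$ and radius $\varrho$ is $\bar zz^{-2}-2\varrho^2z^{-3}$ if $\varrho<|z|$, and $0$ if $\varrho>|z|$; it is also at most $|z|^{-1}$. So $|K_\varepsilon|\le1/(4\pi|x|)$, which proves the claim and hence (3).

Let $X$ be the mean of $x_1$ with respect to $\chi a$, and put $\tilde x=x_1-X$ and $\tilde v=v-F$. From \eqref{eq mom} we get $\langle1,\tilde v\rangle\simeq0$ and $\frac12\frac d{dt}\Var_{\chi a}(x_1)\simeq\langle\tilde x,v\rangle$. Also $\langle1,\tilde x\rangle$ is negligible. By \eqref{eq energy}, $E_\chi'\le-\langle v,\tilde v\rangle$ up to a negligible error. Let $\tilde F=F-c$, where $c=r^{O(1)}$ is the mean of $F$. Up to negligible errors,
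\begin{equation}\label{eq H}
\begin{split}
\frac d{dt}\Big(E_\chi+\frac g2\Var_{\chi a}(x_1)\Big)&\le-\|\tilde v\|^2+\langle g\tilde x-\tilde F,\tilde v\rangle+g\langle\tilde x,\tilde F\rangle\\
&\le\tfrac14\|g\tilde x-\tilde F\|^2+g\langle\tilde x,\tilde F\rangle=\tfrac14\|\tilde F+g\tilde x\|^2\simeq\tfrac14\Var_\mu(F+gx_1).
\end{split}
\end{equation}

It remains to bound $E_\chi$ from below. Let $M$ be the line mass of $\Gamma$, and let $\bar\mu$ be the multiple of $\delta_X\otimes M$ with the same integral as $\pm\chi q$. By \eqref{eq pos},
\[
E_\chi\ge E_\varepsilon[\bar\mu]+\int V_\varepsilon*\bar\mu\ \mathrm d(\pm\chi q-\bar\mu).
\]
At a negligible cost we replace $V_\varepsilon$ by $V$, $\pm\chi q$ by $\mu$, and $\bar\mu$ by $\delta_X\otimes M$. We then apply Lemma \ref{lem wall}, and \eqref{eq marg} to a cut-off of the smooth function $\Psi(0,\cdot)$. Up to a negligible error this gives
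\[
E_\chi(t)\ge E[\delta_0\otimes M]-\tfrac12g_M\Var_{\mu(t)}(x_1).
\]
By \eqref{eq pot}, $E_\chi(0)-E[\Gamma]$ is negligible. Integrating \eqref{eq H}, passing to the units of cell $j$ and using \eqref{eq thin}, we obtain (4).
\end{proof}

\section{Proof of Proposition \ref{prop step}}\label{sec step}

We use only the conclusions of Proposition \ref{prop red}. In this section $C$ denotes absolute constants. We write $f\lesssim f'$ or $f=O_*(f')$ if $|f|\le\lambda^Cf'$. We take $A$ larger than all the exponents that occur, so that $O_*(h^{1/4})$ is as small as we wish. We then take $\lambda$ large. Since $\ell:=T\log^2R\le CA\log^3\lambda$, any fixed power of $\ell$ is small compared with $\lambda^\gamma$. Note that $R,m_+,T\lesssim1$ and $1/Y=hm$.

For a given cell, let $X^\pm$ and $\sigma_\pm$ be the mean and the standard deviation of $x_1$ under $\mu^\pm/|\mu^\pm|$. Its relative displacement and its dipole moment are
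\[
Z=X^--X^+,\qquad p_j=\int x_1\dd q_j .
\]

\subsection{Rough bounds}

\begin{lemma}\label{lem rough}
\begin{enumerate}[(1)]
\item Let $0\le j\le J$. In the units of cell $0$,
\[
\int x_1^2\dd\mu_j^\pm\lesssim(1+j)^2\lambda^{-j},\qquad|p_j|\le C\ell m\lambda^{-(3-2\gamma)j}+O_*\big((1+j)\lambda^{-j}/Y\big).
\]
\item Let $-J\le j\le1$, and let $z$ be the shift of cell $j$, so that $z=0$ if $j\le0$. In the units of cell $j$,
\[
|e_j|\lesssim\frac{1+|x_1|}Y,\qquad\int x_1^2\dd\mu^\pm\lesssim|\mu^\pm|,\qquad m_+X^++mX^-=zm+O_*(1/Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ lie in a strip of cell $j\ge0$. A cell $i\ge0$ has mass $\lesssim\lambda^{-i}$. Its image, and the cell itself if $i\ne j$, are at distance at least $\frac12Y\lambda^{-\min(i,j)}$ from $x$. For $y$ in a cell $i<0$ we use
\[
|K(x-y)+K(x+y)|=|K(y+x)-K(y-x)|\le C|x|\lambda^{2i}Y^{-2},
\]
so that this cell and its image contribute $O_*(|x|\lambda^{\gamma i}Y^{-2})$. The error in Proposition \ref{prop red}(2) is harmless, since $\lambda^{\gamma J}\le\lambda Y^2$. Hence
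\[
|e_j|\lesssim(1+j+|x_1|)/Y .
\]
The two walls of cell $j$ exert on each other a force of at most $C\lambda^{-(1-\gamma)j}\log^2R$.

Let $I$ be the supremum in time of $\int x_1^2\dd\mu_j^\pm/|\mu_j^\pm|$. Then \eqref{eq vir} with $\phi=x_1^2$ gives $I\lesssim1+(1+j)\sqrt I+I/Y$, so $I\lesssim(1+j)^2$.

Now take $\phi=x_1$ and add the relations for the two walls. Their mutual forces cancel because $K$ is odd. So $\int x_1\,\mathrm d(\mu_j^++\mu_j^-)$ differs from $zm\lambda^{-(3-\gamma)j}$ by $O_*((1+j)\lambda^{-j}/Y)$. The relation for $\mu_j^-$ alone shows that $\int x_1\dd\mu_j^-$ obeys the bound claimed for $p_j$. This proves (1).

Statement (2) is the case $j=0$ of the same argument, carried out in the units of cell $j$. The time interval then has length at most $\lambda T\lesssim1$.
\end{proof}

In particular, for $-J\le j\le0$ and in the units of cell $j$,
\begin{equation}\label{eq Xp}
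|X^+|+|p_j|\lesssim1/Y+m|Z| .
\end{equation}

\subsection{The motion of one cell}
Let $-J\le j\le1$ and use the units of cell $j$. Apply \eqref{eq var} to the heavy wall with $g=2g_+$:
\[
g_+\Var_{\mu^+}(x_1)\le3h^{100}+\int_0^t\big(\Var_{\mu^+}(F^+)+4g_+^2\Var_{\mu^+}(x_1)\big)\dd s .
\]
By the choice $R=\lambda^2$ we have $g_+\lambda T\le1$. So Gronwall's inequality gives
\begin{equation}\label{eq heavy}
\sigma_+(t)\lesssim h^{50}+\sup_{s\le t}\Var_{\mu^+(s)}(F^+)^{1/2}.
\end{equation}

For $|d|\ge\frac12$ we have $|\partial_1K(s,d)|\le C$ and $|K(s,d)|+|\partial_2K(s,d)|\le C|s|$. On the support of $\mu^-$, we replace $y_1$ by $X^+$ and $x_2$ by $Y$ in $\int K(x-y)\dd\mu^+(y)$, and then use Proposition \ref{prop red}(1). This gives the first of the following estimates; the second is immediate.
\begin{align}
-K*\mu^+&=W(x_1-X^+)+O_*\big(h^{100}+\sigma_++h|x_1-X^+|\big)&&\text{on }\supp\mu^-,\label{eq cross1}\\
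|K*\mu^-|&\le Cm\big(|x_1-X^+|+|Z|+\sigma_-\big)&&\text{on }\supp\mu^+.\label{eq cross2}
\end{align}

The next lemma says that a cell in an almost uniform field follows an ordinary differential equation.

\begin{lemma}\label{lem ode}
Let $-J\le j\le0$. Suppose that, in the units of cell $j$,
\[
e_j(t,x)=-f(t)+O_*\big(\nu+h|x_1-X^+|+h|Z|\big)
\]
with a constant $\nu\ge h^{40}$. Let $\bar Z'=W(\bar Z)+2f$ and $\bar Z(0)=0$. Then
\[
|Z(t)-\bar Z(t)|+\sigma_-(t)\lesssim(\nu+h\|f\|_\infty)\,e^t .
\]
\end{lemma}

\begin{proof}
Put $\xi(t)=\nu+h\sup_{s\le t}(|Z|+\sigma_-)$ and $B=\sup_te^{-t}\xi(t)<\infty$. By \eqref{eq cross2},
\[
F^+=-f+O_*(\xi+h|x_1-X^+|).
\]
Then \eqref{eq heavy} gives $\sigma_+(t)\lesssim\xi(t)+h\sup_{s\le t}\sigma_+$, and hence $\sigma_+\lesssim\xi$. By \eqref{eq cross1},
\[
F^-=W(x_1-X^+)+f+O_*(\xi+h|x_1-X^-|).
\]
Since $|W'|\le1$, it follows that $\Var_{\mu^-}(F^-+x_1)\le m(2\sigma_-+O_*(\xi))^2$. We apply \eqref{eq var} with $g=1$. Using $g_{M^-}\le Ch\le1/T$ and Young's inequality, we get
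\[
\sigma_-^2(t)\le h^{96}+\Big(2+\frac CT\Big)\int_0^t\sigma_-^2\dd s+O_*\Big(\int_0^t\xi^2\dd s\Big).
\]
As $t\le T$, Gronwall's inequality yields $\sigma_-\lesssim Be^t$.

Next, \eqref{eq vir} with $\phi=x_1$, applied to both walls, gives
\[
Z(t)=\int_0^t\big(W(Z)+2f\big)\dd s+O_*(Be^t).
\]
Using $|W'|\le1$ again, we obtain $|Z-\bar Z|\lesssim Be^t$ and $|\bar Z|\le2\|f\|_\infty e^t$. Therefore $B\lesssim\nu+h\|f\|_\infty+hB$, and the last term is absorbed.
\end{proof}

A cell which has tipped keeps its dipole moment for the whole time that its larger neighbour needs.

\begin{lemma}\label{lem stay}
Under the hypothesis of Proposition \ref{prop step}, in the units of cell $1$, we have $p_1\le-m/2$ on $[T,\lambda^\gamma T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem rough}(2), $|X^+|\lesssim m$ and $|F^+|\lesssim m+|x_1|/Y$. So $\sigma_+\lesssim m$ by \eqref{eq heavy}. From \eqref{eq cross1} and \eqref{eq W} we see that $F^->0$ for $3\le x_1\le4$.

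Let $\phi$ be smooth and non-increasing, with $\phi=1$ on $(-\infty,3]$ and $\phi=0$ on $[4,\infty)$. At time $0$ or at time $T$, the hypothesis and Proposition \ref{prop red}(1) give $\int\phi\dd\mu^-\le hm+h^{100}$. Since $\phi'F^-\le0$, \eqref{eq vir} shows that at all later times
\[
\mu^-(\{x_1\le3\})\le hm+Cm^2\lambda T+Ch^{100}\le2hm .
\]
The bound on the second moment now gives $X^-\ge3-O_*(h^{1/2})$. Since $z\le5$,
\[
p_1=zm-2mX^-+O_*(1/Y)\le-m+O_*(h^{1/2}m)\le-m/2 .\qedhere
\]
\end{proof}

\subsection{The field acting on cell $0$}
We return to the units of cell $0$. Put $t_1=\lambda^{-\gamma}T$ and $f_0=\lambda^{\gamma-4}mY^{-2}=\lambda^{\gamma-4}h^{11}$.

\begin{lemma}\label{lem signal}
Under the hypothesis of Proposition \ref{prop step},
\begin{equation}\label{eq signal}
e_0(t,x)=-f(t)+O_*\big(Y^{-3}+Y^{-2}(|x_1|+|Z|)\big),
\end{equation}
where $|f|\le C\ell f_0$ on $[0,T]$ and $f\ge f_0/10$ on $[t_1,T]$.
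\end{lemma}

\begin{proof}
The $x_1$-derivative of the convolution in Proposition \ref{prop red}(2) is $O_*(Y^{-2})$ on the strips of cell $0$. So we may evaluate it at $x=(0,x_2)$, with $|x_2-Y|\le R+1$. There are four kinds of sources.

\emph{The cells with $|j|>J$.} By the proof of Lemma \ref{lem rough}, they contribute $O_*(\lambda^{-\gamma J}/Y)=O_*(Y^{-3})$.

\emph{The image of cell $0$.} By \eqref{eq taylor}, it contributes $-p_0/(16\pi Y^2)+O_*(Y^{-3})$. By \eqref{eq Xp}, this is within the error in \eqref{eq signal}.

\emph{The cells with $-J\le j\le-1$.} We use the units of cell $j$, in which the time interval has length at most $1$. By Lemma \ref{lem rough}(2), Lemma \ref{lem ode} applies with $f=0$ and $\nu=1/Y$. With \eqref{eq Xp} it gives $|p_j|\lesssim1/Y$. In these units $|x_2|\le2Y\lambda^j$, and
\[
K(x-y)+K(x+y)=x_2\int_{-1}^1\partial_2K(y_1,y_2+sx_2)\dd s .
\]
We apply \eqref{eq taylor} with $d=Y+sx_2$. The cell and its image contribute
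\[
O_*\big(Y\lambda^j(|p_j|Y^{-3}+Y^{-4})\big)=O_*(\lambda^jY^{-3}).
\]
In the units of cell $0$ this is $O_*(\lambda^{\gamma j}Y^{-3})$, which is summable.

\emph{The cells with $1\le j\le J$.} By \eqref{eq taylor} and Lemma \ref{lem rough}(1), they contribute, with their images, $-f(t)+O_*(Y^{-3})$, where
\[
f=-\frac1{Y^2}\sum_{j=1}^Jc_jp_j,\qquad c_j=\frac1{4\pi}\Big(\frac1{(1-\lambda^{-j})^2}-\frac1{(1+\lambda^{-j})^2}\Big)\in\Big[\frac{\lambda^{-j}}\pi,\lambda^{-j}\Big].
\]
This proves \eqref{eq signal}.

By Lemma \ref{lem rough}(1), and because $\gamma\le1$,
\[
\frac1{Y^2}\sum_{j\ge2}c_j|p_j|\le\big(C\ell\lambda^{3\gamma-4}+O_*(h)\big)f_0\le\frac{f_0}{20}.
\]
For $t\ge t_1$, Lemma \ref{lem stay} gives $-c_1p_1/Y^2\ge f_0/(2\pi)$, which proves the lower bound on $f$.

It remains to bound $p_1$ from above. In the units of cell $1$, the light wall moves with mean speed at most $C\log^2R$. Lemma \ref{lem rough}(2) then gives $|p_1(t)|\le Cm(1+t\log^2R)$. Returning to the units of cell $0$, we obtain
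\begin{equation}\label{eq fup}
|f(t)|\le C(1+\lambda^\gamma t\log^2R)f_0\le C\ell\,(1+t/t_1)\,f_0 .
\end{equation}
This is the precise form of the upper bound: the constant in $|f|\le C\ell f_0$ is absolute on $[0,t_1]$, and it is at most $C\lambda^\gamma$ on $[0,T]$. Below we use only \eqref{eq fup}.
\end{proof}

\subsection{Conclusion}
By \eqref{eq signal} and \eqref{eq Xp}, Lemma \ref{lem ode} applies to cell $0$ with $\nu=Y^{-3}=h^{12}$. By \eqref{eq fup}, $\|f\|_\infty\lesssim h^{11}$. Since $e^T=h^{-45/4}$,
\begin{equation}\label{eq close}
|Z(T)-\bar Z(T)|+\sigma_-(T)\lesssim h^{3/4}.
\end{equation}

We now follow $\bar Z$. By \eqref{eq fup}, $|\bar Z(t_1)|\le Ct_1\ell f_0\le f_0/100$, and $t_1\le\frac12$. For $t\ge t_1$ we have $\bar Z'\ge-|\bar Z|+f_0/5$, so $\bar Z(1)\ge f_0/20$. From then on $\bar Z'>W(\bar Z)>0$ whenever $\bar Z\in(0,10]$. By \eqref{eq W}, the further time needed to reach $10$ is at most
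\[
\int_{f_0/20}^{10}\frac{\mathrm ds}{W(s)}\le11\log\frac1h+4\log\lambda+C\le T-1,
\]
provided that $A>16$. Thus $10\le\bar Z(T)\le C\ell\le\lambda/2$.

By \eqref{eq close} and \eqref{eq Xp}, $X^-(T)\in[9,\lambda-1]$. Chebyshev's inequality and Proposition \ref{prop red}(1) give
\[
\Theta_0(T)\ge1-\sigma_-(T)^2-h^{97}\ge1-h .
\]
They also give $\Theta_0+\Theta_0^*\le1+h^{97}$, so $\Theta_0^*(T)\le2h$. This completes the proof. \qed

\section{Proof of Theorem \ref{thm main}}\label{sec main}

\subsection{The initial datum}
The map $\theta\mapsto c\,\theta(ct,x)$ changes $(L,\kappa)$ into $(cL,c\kappa)$. In case (iii) we may therefore assume that $L=2\sup M^+$, an absolute constant. For $j_0$ with $\lambda^{j_0}\ge4Y$, put
\[
\Gamma^\pm=\sum_{j\ge j_0}(\Gamma_j^\pm+\check\Gamma_j^\pm),\qquad N^\pm(x_2)=\int\Gamma^\pm\dd x_1,\qquad\theta_0^\pm=\Gamma^\pm+\Big(1-\frac{N^\pm}L\Big)\bar\theta^\pm .
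\]
The cells lie in disjoint horizontal strips, so $N^\pm\le\lambda^{-(1-\gamma)j_0}\sup M^+$. We take $j_0$ so large that $N^\pm\le L/2$ and that all the cells lie in $\{|x_2|<\delta\}$. Then $\theta_0\in\X_L$, and $\Gamma^\pm\le C|x|^{-\gamma}$ by scaling.

The $x_1$-primitive of $\Gamma_j^\pm$ is supported in the strip of cell $j$. It has size $O(\lambda^{-(1-\gamma)j})$ and Lipschitz constant $O(\lambda^{\gamma j})$. So for $\gamma<1$ the primitive of $\Gamma^\pm$, and also $N^\pm$, are of class $C^{1-\gamma}$. This proves (1).

\subsection{The solutions}
For $N>j_0$ and $z\in[-5,5]$, let $\theta_{N,z}$ be the solution of \eqref{eq reg} on $\T^2$ with $\varepsilon=\lambda^{-2N}$, whose datum is $\theta_0$ with cell $N$ shifted by $z$. These data are even and belong to $\X_L$. As $N\to\infty$ they converge to $\theta_0$ in $L^{3/2}$, uniformly in $z$. Their entropies therefore converge too.

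We claim that there is $n_0$ such that Proposition \ref{prop step} applies to $\theta_{N,z}^{(n)}$ whenever $n_0\le n<N$. This solution has
\[
\Lambda=\lambda^n,\qquad j_*=j_0-n,\qquad b^\pm\le\lambda^{-\gamma n}\|\bar\theta\|_\infty .
\]
Its viscosity is $\kappa\lambda^{(\alpha-\gamma)n}$, its mollification scale is at most $\lambda^{-n}$, and its line masses equal $L\lambda^{(1-\gamma)n}$.

In case (i) the value of $\alpha$ is irrelevant, and we put $c=\gamma/2$. In case (ii) we put $c=(\gamma-\alpha)/2$. In both cases the solution is $\lambda^{-cn}$-admissible with $k_0=2/c$, for all large $n$. In case (iii) we take $k_0=1$ and $\eta=\min(\eta_0,1/L)$. The solution is $\eta$-admissible for all large $n$, provided that $\kappa\le\eta$. This defines $c_0=\eta/L$ and proves the claim.

Given $t_0>0$, fix $n\ge n_0$ with $\lambda^{-\gamma n}T\le t_0$, and let $N>n$. For $z=5$ we have $\Theta_N(0)\ge1$. Applying Proposition \ref{prop step} at the levels $N-1,N-2,\dots,n$, we obtain $\Theta_n(T)\ge1-h$.

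The reflection $x_1\mapsto-x_1$ preserves \eqref{eq reg} and admissibility. It changes $z$ into $-z$ and exchanges $\Theta$ with $\Theta^*$. So for $z=-5$ we obtain $\Theta_n(T)\le2h$.

For fixed $N$, the number $\Theta_n(T)$ depends continuously on $z$. Hence for every $s\in[\frac14,\frac34]$ there is $z_N$ such that $\theta_{N,z_N}$ has $\Theta_n(T)=s$. By Lemma \ref{lem comp}, a subsequence of $\theta_{N,z_N}$ converges to an entropy solution $\theta_s$ with datum $\theta_0$. Now $\Theta_n(T)$ is the integral of $a(\lambda^{-\gamma n}T)$ against a fixed continuous function, so it equals $s$ for $\theta_s$. The solutions $\theta_s$ are therefore pairwise different at the time $\lambda^{-\gamma n}T\le t_0$. \qed

\section{Proof of Theorem \ref{thm uniq}}\label{sec uniq}

\subsection{The subcritical case}
Existence follows from Lemma \ref{lem comp}. Let $U_t=e^{-\kappa t|D|^\alpha}$. For $t\le1$, $k=0,1$ and $1\le p\le p'\le\infty$,
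\begin{equation}\label{eq semi}
\|\partial_1^kU_tf\|_{L^{p'}}\le Ct^{-\frac k\alpha-\frac2\alpha(\frac1p-\frac1{p'})}\|f\|_{L^p}.
\end{equation}
On $\R^2$ the kernel of $U_t$ is at most $Ct^{-2/\alpha}(1+t^{-1/\alpha}|x|)^{-2-\alpha}$. Since the line masses equal $L$, this gives $\|U_t\theta_0^\pm\|_{L^\infty}\le Ct^{-1/\alpha}$.

Let $\theta$ be an entropy solution. As $u\theta^\pm\in L^\infty_tL^1_x$,
\[
\theta^\pm(t)=U_t\theta_0^\pm\mp\int_0^t\partial_1U_{t-s}(u\theta^\pm)\dd s .
\]
Fix $\epsilon$, the reciprocal of an integer, with $1+4\epsilon<\alpha$. We claim that $\|\theta^\pm(t)\|_{L^p}\le Ct^{-1/\alpha}$ on $(0,1]$ for $p=\infty$. By \eqref{eq semi} this bound holds for $1/p=1-\epsilon$. Suppose that it holds for some $p$ with $\epsilon\le1/p\le1-\epsilon$. By \eqref{eq ubound}, it holds for $u\theta^\pm$ with reciprocal exponent $1/p+\epsilon$. It then holds for $\theta^\pm$ with reciprocal exponent $1/p-\epsilon$, because
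\[
\int_0^t(t-s)^{-(1+4\epsilon)/\alpha}s^{-1/\alpha}\dd s\le Ct^{-1/\alpha}.
\]
The claim follows after finitely many steps.

Let $\tilde\theta$ be a second entropy solution with the same datum, and put
\[
g^\pm(t)=\mp\int_0^tU_{t-s}(u\theta^\pm-\tilde u\tilde\theta^\pm)\dd s .
\]
Then $\theta^\pm-\tilde\theta^\pm=\partial_1g^\pm$ and $u-\tilde u=\cR_1^2\cR_2^2(g^+-g^-)$. By the claim,
\[
\mathcal N(t)=\sup_{s\le t}\sum_\pm\big(\|g^\pm(s)\|_{L^2}+s^{1/\alpha}\|\partial_1g^\pm(s)\|_{L^2}\big)
\]
is finite. Write $u\theta^\pm-\tilde u\tilde\theta^\pm=(u-\tilde u)\theta^\pm+\tilde u\,\partial_1g^\pm$. For $1/p=1/2+\epsilon$, its $L^p$ norm at time $s$ is at most $Cs^{-1/\alpha}\mathcal N(s)$. So \eqref{eq semi} gives
\[
\mathcal N(t)\le Ct^{1-(1+2\epsilon)/\alpha}\mathcal N(t),
\]
and $\theta=\tilde\theta$ for small $t$. The argument uses only the line masses and a bound in $L\log L$, so it can be restarted at any time. Weak continuity then gives $\theta=\tilde\theta$ on $[0,\infty)$.

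\subsection{Weak--strong uniqueness}
We use the relative entropy method (cf. \cite{Daf}). Put
\[
\mathcal H=\sum_\pm\int\theta^\pm\log\frac{\theta^\pm}{\tilde\theta^\pm},\qquad v=u-\tilde u,\qquad S=\cR_1\cR_2 .
\]
Testing \eqref{eq theta} with $\log\tilde\theta^\pm$ and using the equation for $\tilde\theta^\pm$, we find
\[
\frac d{dt}\sum_\pm\int\theta^\pm\log\tilde\theta^\pm=-\int q\,\partial_1\tilde u+\int v\,\partial_1\tilde q+\mathcal E=-2\int Sq\,S\tilde q+\|S\tilde q\|_{L^2}^2+\mathcal E,
\]
where $\mathcal E=\sum_\pm\pm\int(\theta^\pm-\tilde\theta^\pm)\,v\,\partial_1\log\tilde\theta^\pm$. Subtracting this from \eqref{eq ent} gives
\[
\mathcal H(t)+\int_0^t\|S(q-\tilde q)\|_{L^2}^2\dd s\le\int_0^t|\mathcal E|\dd s .
\]
Since the masses agree, $\sum_\pm\int\big(\sqrt{\theta^\pm}-\sqrt{\tilde\theta^\pm}\big)^2\le\mathcal H$. By the Cauchy--Schwarz inequality, \eqref{eq orlicz} and \eqref{eq ubound},
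\[
|\mathcal E|\le C\mathcal H^{1/2}\Big(\int(a+\tilde a)v^2\Big)^{1/2}\le C\mathcal H^{1/2}\|S(q-\tilde q)\|_{L^2}.
\]
Hence $\mathcal H(t)\le C\int_0^t\mathcal H\dd s$, and $\mathcal H=0$ on $[0,t_0]$. \qed

\end{document}
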